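\documentclass[11pt]{article}

\title{A short proof of the bounds on irredundant bases\\ for the symmetric group}
\author{Claude}
\date{Autonomous unpublished manuscript}

\usepackage[a4paper,margin=2.54cm]{geometry}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage[UKenglish]{babel}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{chngcntr}
\usepackage{enumitem}
\usepackage[colorlinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\AGL}{AGL}
\newcommand*{\sg}[1]{\mathrm{S}_{#1}}
\newcommand*{\ag}[1]{\mathrm{A}_{#1}}
\newcommand*{\I}{\mathrm{I}}
\newcommand*{\F}{\mathbb{F}}

\begin{document}

\maketitle

\begin{abstract}
\noindent
Let $\sg{n}$ or $\ag{n}$ act on the cosets of a maximal subgroup, other than $\ag{n}$, that is primitive on $n$ points.
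Roney-Dougal and Wu proved that irredundant bases for this action have size $O(\sqrt{n})$, that outside two families they have size $O((\log n)^2)$, and that neither estimate can be improved.
We give a short proof of their theorem.
Both lower bounds follow, with larger constants, from one observation about permutations of a square grid, which rests only on Jordan's theorem on $3$-cycles.
\end{abstract}

\counterwithout{theorem}{section}

\section{Introduction}

Let $H$ be a core-free proper subgroup of a finite group $G$, and let $G$ act on the set $\Gamma$ of right cosets of $H$.
An \emph{irredundant base} is a sequence $(\gamma_1, \ldots, \gamma_l)$ in $\Gamma$ for which
\[ G > G_{\gamma_1} > G_{\gamma_1, \gamma_2} > \cdots > G_{\gamma_1, \ldots, \gamma_l} = 1, \]
and $\I(G,H)$ is the largest $l$ that occurs.
Write $\ell(H)$ for the greatest length of a chain of subgroups of $H$, and $\Omega(a)$ for the number of prime factors of $a$ with multiplicity.
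All logarithms have base $2$.
Since $G_{\gamma_1} \cong H$,
\begin{equation}
\label{eq:length}
\I(G,H) - 1 \leqslant \ell(H) \leqslant \Omega(|H|) \leqslant \log |H|.
\end{equation}

For primitive groups that are not large-base, Kelsey and Roney-Dougal \cite{KRD} proved that $\I(G,H) \leqslant 5 \log |\Gamma|$, building on work of Gill, Lod\`a, and Spiga \cite{GLS}.
For primitive actions of simple groups of Lie type, Gill and Liebeck \cite{GL} found a bound that is polynomial in the rank.

This article concerns the corresponding result for $G = \sg{n}$ or $\ag{n}$, due to Roney-Dougal and Wu \cite{RDW} (see also \cite{Wu}).
Primitivity and transitivity of subgroups of $\sg{n}$ will always refer to the action on $n$ points.
As in \cite{RDW}, a primitive subgroup of $G$ is called \emph{large} if it has the form $L \cap G$, where $L$ is either $\sg{m} \wr \sg{k}$ in product action, with $n = m^k$, or $\sg{m}$ acting on $r$-subsets, with $n = \binom{m}{r}$.

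\begin{theorem}[{\cite[Theorem 1]{RDW}}]
\label{thm:main}
Consider the pairs $(G,H)$ in which $G \in \{\sg{n}, \ag{n}\}$ for some $n \geqslant 7$, and $H$ is a primitive maximal subgroup of $G$ other than $\ag{n}$.
\begin{enumerate}[label=(\roman*)]
\item For every pair, either $\I(G,H) < (\log n)^2 + \log n + 1$, or $H$ is large and $\I(G,H) < 3\sqrt{n} - 1$.
\item Infinitely many pairs satisfy $\I(G,H) \geqslant \sqrt{n}$.
\item Infinitely many pairs in which $H$ is not large satisfy
\[ \I(G,H) > \frac{(\log n)^2}{2(\log 3)^2} + \frac{\log n}{2 \log 3}. \]
\end{enumerate}
\end{theorem}

Most of the work in \cite{RDW} goes into the lower bounds.
There, intersections of conjugates of $\AGL_d(p)$, for odd $p$, and of $\sg{m} \wr \sg{k}$ are determined exactly, by a different method for each family.
They are then assembled into chains, and the maximality of these groups is taken from Liebeck, Praeger, and Saxl \cite{LPS}.

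We shall not determine any intersection, nor need to know that any particular group is maximal.
Instead, we arrange the $n$ points in a square grid and observe that no non-trivial element of $H$ is supported in a single row or column.
A lower bound then requires only two lists of permutations in which the $i$th term of one commutes with the $j$th term of the other precisely when $i \neq j$.
This gives the following two results in a paragraph each.
In both, $G$ is $\sg{n}$ or $\ag{n}$, and $H$ is any subgroup of $G$ that does not contain $\ag{n}$.

\begin{theorem}
\label{thm:affine}
If $n = 2^{2k}$ with $k \geqslant 3$, and $H$ contains $\AGL_{2k}(2)$, then
\[ \I(G,H) \geqslant k^2 + 1 = \tfrac{1}{4} (\log n)^2 + 1. \]
\end{theorem}

\begin{theorem}
\label{thm:product}
If $n = m^2$ with $m \geqslant 5$, and $H$ contains $\sg{m} \wr \sg{2}$ in product action, then
\[ \I(G,H) \geqslant 2m - 5 = 2\sqrt{n} - 5. \]
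\end{theorem}

The leading constants $1/4$ and $2$ improve on the constants $1/(2(\log 3)^2) \approx 0.199$ and $1$ of Theorem~\ref{thm:main}.
We do not reprove the further estimates in \cite{RDW} for general $\AGL_d(p)$ and $\sg{m} \wr \sg{k}$.

The idea of conjugating $H$ by a permutation of small support and examining commutators comes from \cite[Lemmas 3.3 and 4.3]{RDW}.
Obtaining a $3$-cycle from two supports that meet in one point is a classical device, used by Bochert and in bounds for the minimal degree (see \cite[\S\S 3.3 and 5.4]{DM}).
For part (i) we follow the strategy of \cite{RDW} and quote the same two results, of Mar\'oti \cite{Mar} and of Cameron, Solomon, and Turull \cite{CST}, both of which depend on the classification of finite simple groups.
Here the savings are modest: one estimate covers all large groups, and only the orders of the Mathieu groups are used.

The grid criterion is established in \S\ref{sec:criterion}.
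We apply it in \S\ref{sec:affine} and \S\ref{sec:product} to obtain Theorems~\ref{thm:affine} and~\ref{thm:product}, and deduce Theorem~\ref{thm:main} in \S\ref{sec:main}.

\counterwithin{theorem}{section}

\section{Irredundant bases from commutators}
\label{sec:criterion}

This section contains two lemmas, which combine to give our criterion.
Groups act on the right, $[h,x] = h^{-1} x^{-1} h x$, and $\supp(g)$ is the set of points moved by $g$.

\begin{lemma}
\label{lem:witness}
Let $H$ be a core-free proper subgroup of a finite group $G$.
Suppose that $h_1, \ldots, h_l \in H$ and $x_1, \ldots, x_l \in G$ satisfy $[h_i, x_j] = 1$ for all $j < i$, and $[h_i, x_i] \notin H$ for all $i$.
Then $\I(G,H) \geqslant l + 1$.
\end{lemma}

\begin{proof}
Put $\gamma_0 = H$ and $\gamma_j = H x_j^{-1}$.
An element $h \in H$ fixes $\gamma_j$ if and only if $x_j^{-1} h x_j \in H$, that is, $[h, x_j] \in H$.
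So $h_i$ fixes $\gamma_0, \ldots, \gamma_{i-1}$ and moves $\gamma_i$, whence
\[ G > G_{\gamma_0} > G_{\gamma_0, \gamma_1} > \cdots > G_{\gamma_0, \ldots, \gamma_l}. \]
As the action is faithful, $(\gamma_0, \ldots, \gamma_l)$ extends to an irredundant base.
\end{proof}

Now let $\sg{n}$ act on the grid $\Delta \times \Delta$, where $|\Delta| \geqslant 3$ and $n = |\Delta|^2$.
A \emph{line} is a row $\{a\} \times \Delta$ or a column $\Delta \times \{b\}$.
Let $\tau$ be the reflection $(a,b) \mapsto (b,a)$.
For $R \leqslant \Sym(\Delta)$, the group $R \wr \sg{2}$ in product action is $\langle R \times R, \tau \rangle$.

\begin{lemma}
\label{lem:line}
Let $H$ be a primitive subgroup of $\sg{n}$ that does not contain $\ag{n}$, but contains $R \wr \sg{2}$ for some transitive $R \leqslant \Sym(\Delta)$.
Then no non-trivial element of $H$ is supported in a line.
\end{lemma}

\begin{proof}
Suppose that $g$ is such an element.
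Conjugating by $\tau$ if necessary, we may assume that $g$ is supported in a row $\{a\} \times \Delta$, and moves $(a,b)$, say.
Conjugating by an element of $R \times 1$, we may also assume that $a = b$.
Put $\alpha = (b,b)$.
Then $f = g^\tau \in H$ moves $\alpha$ and is supported in the column through $\alpha$, so $\supp(g) \cap \supp(f) = \{\alpha\}$.

It follows that $\alpha^f \notin \supp(g)$, and that $f$ agrees on $\supp(g)$ with the transposition $t = (\alpha~\alpha^f)$.
Hence $g^f = g^t$, and
\[ [g,f] = [g,t] = t^g \, t = (\alpha^g~\alpha^f)(\alpha~\alpha^f) \]
is a $3$-cycle in $H$.
This contradicts Jordan's theorem that a primitive subgroup of $\sg{n}$ containing a $3$-cycle contains $\ag{n}$ \cite[Theorem 3.3A]{DM}.
\end{proof}

\begin{corollary}
\label{cor:criterion}
Let $G$ be $\sg{n}$ or $\ag{n}$, and let $H \leqslant G$ be as in Lemma~\ref{lem:line}.
Suppose that $h_1, \ldots, h_l \in H$ and $x_1, \ldots, x_l \in \ag{n}$ are such that
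\begin{enumerate}[label=(\alph*)]
\item each $x_i$ is supported in a line that $h_i$ stabilises setwise; and
\item $h_i$ commutes with $x_j$ if and only if $i \neq j$.
\end{enumerate}
Then $\I(G,H) \geqslant l + 1$.
\end{corollary}

\begin{proof}
The commutator $[h_i, x_i] = (x_i^{-1})^{h_i} x_i$ is supported in a line by (a) and is non-trivial by (b), so it lies outside $H$ by Lemma~\ref{lem:line}.
Since $\ag{n} \nleqslant H$, the subgroup $H$ is proper and core-free, and Lemma~\ref{lem:witness} applies.
\end{proof}

\section{The affine case}
\label{sec:affine}

Here the grid is $\F_2^k \times \F_2^k$, and there is one pair $(h,x)$ for each entry of a $k \times k$ matrix.

\begin{proof}[Proof of Theorem~\ref{thm:affine}]
Let $\Delta = \F_2^k$, with standard basis $e_1, \ldots, e_k$, and put $e_{k+1} = e_1$.
The affine group of $\Delta \times \Delta$ is $2$-transitive and contains $\tau$ and all translations.
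So $H$ is as in Lemma~\ref{lem:line}, with $R$ the translation group of $\Delta$.
For $1 \leqslant i, j \leqslant k$, define
\[
h_{ij} \colon (u,v) \mapsto (u,\, v + u_i e_j),
\qquad
x_{ij} \colon (u,v) \mapsto
\begin{cases}
(u,\, v + v_j e_{j+1}) & \text{if } u = e_i, \\
(u,v) & \text{otherwise}.
\end{cases}
\]
The map $h_{ij}$ is linear and invertible, so it lies in $H$, and it stabilises every row.
The map $x_{ij}$ is supported in the row $\{e_i\} \times \Delta$, and is even, being a product of $2^{k-2}$ transpositions.

Whether $h_{rs}$ commutes with $x_{ij}$ is therefore decided on the row $\{e_i\} \times \Delta$.
There $h_{rs}$ acts trivially if $r \neq i$, and as translation by $e_s$ if $r = i$.
The linear map $v \mapsto v + v_j e_{j+1}$ commutes with this translation if and only if it fixes $e_s$, that is, $s \neq j$.
Thus $h_{rs}$ commutes with $x_{ij}$ if and only if $(r,s) \neq (i,j)$, and Corollary~\ref{cor:criterion} applies with $l = k^2$.
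\end{proof}

\section{The product action case}
\label{sec:product}

In this case it is enough to use $3$-cycles in the first row and the first column.

\begin{proof}[Proof of Theorem~\ref{thm:product}]
Let $\Delta = \{1, \ldots, m\}$.
The product action of $\sg{m} \wr \sg{2}$ is primitive for $m \geqslant 3$ \cite[Lemma 2.7A]{DM}, so $H$ is as in Lemma~\ref{lem:line}, with $R = \sg{m}$.
For $4 \leqslant i \leqslant m$, let $h_i \in H$ apply the transposition $(3~i)$ to the second coordinate, and let $x_i$ be the $3$-cycle
\[ (1,1) \mapsto (1,2) \mapsto (1,i) \mapsto (1,1). \]
Then $h_i$ stabilises the first row, which contains $\supp(x_i)$.
It does not stabilise $\supp(x_i)$, so it does not commute with $x_i$.
It does commute with $x_j$ for $j \neq i$, and with $x_j^\tau$ for every $j$, because it fixes their supports pointwise.
Conjugating these statements by $\tau$, we see that Corollary~\ref{cor:criterion} applies to the $l = 2(m-3)$ pairs $(h_i, x_i)$ and $(h_i^\tau, x_i^\tau)$.
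\end{proof}

\section{Proof of Theorem \ref{thm:main}}
\label{sec:main}

We first state the two published results on which the upper bound depends.

\begin{theorem}[{Mar\'oti \cite[Theorem 1.1]{Mar}}]
\label{thm:maroti}
Every primitive subgroup $H$ of $\sg{n}$ satisfies one of the following:
\begin{enumerate}[label=(\alph*)]
\item $(\ag{m})^k \leqslant H \leqslant \sg{m} \wr \sg{k}$ with $k \geqslant 1$, where $\sg{m}$ acts on $r$-subsets and the wreath product has the product action of degree $n = \binom{m}{r}^k$;
\item $H$ is the $4$-transitive Mathieu group $M_n$, with $n \in \{11, 12, 23, 24\}$;
\item $|H| < n^{1 + \lfloor \log n \rfloor}$.
\end{enumerate}
\end{theorem}

\begin{theorem}[Cameron, Solomon, and Turull \cite{CST}]
\label{thm:cst}
If the binary digits of $N$ have sum $b$, then $\ell(\sg{N}) = \lceil 3N/2 \rceil - b - 1$.
In particular, $\ell(\sg{N}) \leqslant 3N/2 - 2$ for $N \geqslant 2$.
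\end{theorem}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The group $\sg{m} \wr \sg{k}$ with $m, k \geqslant 2$ preserves Hamming distance, and $\sg{m}$ on $r$-subsets with $2 \leqslant r \leqslant m - 2$ preserves intersection sizes.
So these groups are not $2$-transitive, and in particular do not contain $\ag{n}$.
The remaining parameters, $k = 1$ and $r \in \{1, m-1\}$, give $\sg{n}$ itself.
Hence a large proper subgroup of $G$ is never $2$-transitive.

\medskip
\noindent
(i) We apply Theorem~\ref{thm:maroti} to $H$.
In case (c), inequality \eqref{eq:length} gives $\I(G,H) < (\log n)^2 + \log n + 1$.
In case (b), note that $M_{11} < M_{12}$ and $M_{23} < M_{24}$, with
\[ |M_{12}| = 2^6 \cdot 3^3 \cdot 5 \cdot 11, \qquad |M_{24}| = 2^{10} \cdot 3^3 \cdot 5 \cdot 7 \cdot 11 \cdot 23. \]
By \eqref{eq:length}, $\I(G,H) \leqslant 12$ for $n \in \{11, 12\}$ and $\I(G,H) \leqslant 18$ for $n \in \{23, 24\}$.
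This suffices, as $(\log n)^2 + \log n + 1$ exceeds $13$ for $n > 8$ and exceeds $21$ for $n > 16$.

In case (a), we claim that $H$ is large and is isomorphic to a proper subgroup of $\sg{N}$ for some $N \leqslant 2\sqrt{n}$.
Given this, \eqref{eq:length} and Theorem~\ref{thm:cst} yield
\[ \I(G,H) \leqslant \ell(H) + 1 \leqslant \ell(\sg{N}) \leqslant 3\sqrt{n} - 2. \]

If $k = 1$, then $2 \leqslant r \leqslant m - 2$ because $\ag{n} \nleqslant H$, and so $m \geqslant 5$ because $n \geqslant 7$.
Now $H \leqslant \sg{m} \cap G < G$, so $H$ is large by maximality.
Take $N = m + 1$, for which $N^2 \leqslant 2m(m-1) \leqslant 4n$.

If $k \geqslant 2$, put $s = \binom{m}{r}$.
Then $H \leqslant (\sg{s} \wr \sg{k}) \cap G < G$, so again $H$ is large.
Moreover $s \geqslant 3$, since for $s = 2$ the pairs at Hamming distance $k$ would be blocks for $H$.
Take $N = sk$, so that the imprimitive action embeds $\sg{s} \wr \sg{k}$ as a proper subgroup of $\sg{N}$.
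The required inequality $sk \leqslant 2 s^{k/2}$ is an equality for $k = 2$.
Increasing $k$ by one multiplies its left side by at most $3/2$ and its right side by $\sqrt{s} > 3/2$.
This proves the claim.

\medskip
\noindent
(ii) and (iii) Let $M$ be $\sg{m} \wr \sg{2}$ with $m \geqslant 5$, or $\AGL_{2k}(2)$ with $k \geqslant 3$, and let $n$ be its degree.
Then $M$ is primitive, and it does not contain $\ag{n}$, as it is not $4$-transitive.
Put $G = M \ag{n}$, and let $H$ be any maximal subgroup of $G$ containing $M$.
Then $H$ is primitive, and $\ag{n} \nleqslant H$ since $H \neq G$.

In the first case, Theorem~\ref{thm:product} gives $\I(G,H) \geqslant 2m - 5 \geqslant m = \sqrt{n}$, which proves (ii).
In the second case, $H$ is $2$-transitive and so is not large.
From Theorem~\ref{thm:affine}, together with $(k/3 - 1)^2 \geqslant 0$ and $\log 3 > 3/2$, we obtain
\[
\I(G,H) \geqslant k^2 + 1 \geqslant \frac{8k^2}{9} + \frac{2k}{3} > \frac{(2k)^2}{2(\log 3)^2} + \frac{2k}{2 \log 3}.
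\]
Since $\log n = 2k$, this proves (iii).
\end{proof}

We end with two remarks, neither of which is needed for Theorem~\ref{thm:main}.

\begin{remark}
Part (i) itself implies an order bound of the kind quoted in its proof.
Let $G = \sg{n}$, and let $(\alpha_0, \ldots, \alpha_l)$ be an irredundant base for $H$ on $n$ points.
Put $x_i = (\alpha_0~\alpha_i)$, and choose $h_i \in H$ fixing $\alpha_0, \ldots, \alpha_{i-1}$ and moving $\alpha_i$.
Then $[h_i, x_i]$ is a $3$-cycle, so Jordan's theorem and Lemma~\ref{lem:witness} give $|H| \leqslant n^{l+1} \leqslant n^{\I(G,H)}$.
\end{remark}

\begin{remark}
Our examples for (ii) have $G = \ag{n}$ when $4$ divides $m$, and $G = \sg{n}$ otherwise.
Those for (iii) have $G = \ag{n}$.
Examples for (iii) with $G = \sg{n}$ can also be checked by Lemma~\ref{lem:witness}, using the elements chosen in \cite[\S 3.1]{RDW} and the maximality of $H = \AGL_d(3)$ in $\sg{n}$ for $n = 3^d \geqslant 9$ \cite{LPS}.

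For a proper subspace $W$ of $\F_3^d$, let $x_W$ negate the vectors of $W$ and fix all others.
For linear $h \in H$, the commutator $[h, x_W] = x_{W^h} x_W$ is trivial if $W^h = W$.
Otherwise it is non-trivial and fixes more than $n/3$ points, so it is not affine.
List the $l = d(d+1)/2 - 1$ proper subspaces $W_{ij} = \langle e_i, \ldots, e_j \rangle$, with $i \leqslant j$, in lexicographic order.
Let $h_{ij}$ be the linear map that adds $e_{j+1}$ (if $i = 1$) or $e_{i-1}$ (if $i > 1$) to $e_j$ and fixes the other basis vectors.
It moves $W_{ij}$ and stabilises all earlier subspaces, so Lemma~\ref{lem:witness} applies.
The scalar $-1$ commutes with every $x_W$, so the $l + 1$ cosets in the proof of that lemma do not yet form a base.
Hence $\I(\sg{n}, H) \geqslant l + 2 > d(d+1)/2$, which is the inequality in (iii).
\end{remark}

\end{document}
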